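\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bGMg}{\overline{{}_GM_g}}
\newcommand{\bMK}{\overline{M}{}^K}
\newcommand{\cE}{\mathcal E}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ax}{\mathsf x}
\newcommand{\ay}{\mathsf y}

\begin{document}

\title{Moduli of curves with level structures\\ defined by group laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

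\section{Introduction}

Let $\Pi$ be the fundamental group of a closed oriented surface of genus $g\geq2$ and let $G$ be a finite quotient of $\Pi$. Curves with a Teichm\"uller structure of level $G$, in the sense of Deligne and Mumford \cite{DM}, have a moduli space ${}_GM_g$. Normalization over the moduli space of stable curves gives a compactification $\bGMg$, proper over $\Z[1/\#G]$, which may be singular along its boundary.

Pikaart and de Jong \cite{PJ} studied the case where $G=\Pi/\Pi^{(k+1),n}$ is the largest quotient of nilpotency class at most $k$ and exponent $n$. They computed the monodromy along the boundary, and from it decided smoothness, when $k\leq3$ and when $n$ is prime to $6$. We do both for all $k$ and $n$.

\medskip
\noindent{\bf Theorem \ref{nilpotent}} {\sl Let $g\geq2$, $k\geq1$, $n\geq3$ and $G=\Pi/\Pi^{(k+1),n}$. Then $\bGMg$ is smooth over $\Z[1/n]$ exactly in the following cases:
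\begin{itemize}
\item $g=2$,
\item $k\geq2$ and $n$ is odd,
\item $k\geq3$ and $4\mid n$.
\end{itemize}}

This is an instance of a result in which nilpotency plays no role. Let $G$ be any finite group obtained from $\Pi$ by imposing group laws, and let $n\geq3$ be its exponent. Let $b$ be the least positive integer for which
$$(x[y,z])^b=x^b\qquad\text{for all }x,y,z\in G.$$
We prove that $\bGMg$ is smooth if and only if $g=2$ or $b=n$. Over $\C$ its singularities are products of hypersurface singularities $w^{n/b}=s_1\cdots s_l$ (Theorem \ref{general}). The complex statement holds for every fully invariant subgroup of finite index, and for curves with any number of marked points. It rests on a determination of all the multitwists that act on $G$ by inner automorphisms (Theorem \ref{mono}).

For the groups $\Pi/\Pi^{(k+1),n}$ we also find all ramification indices along the boundary (Theorem \ref{values}). They are not constant for $k\geq3$. They change at $k=5$ if $4\mid n$ and $g\geq4$, at $k=7$ if $9\mid n$, at $k=9$ if $8\mid n$, and nowhere else.

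The monodromy of abelian levels is due to Brylinski \cite{Br}. The lower central series without powers was treated by Asada, Matsumoto and Oda \cite{AMO}. The first smooth Galois covers of the moduli space of stable curves are Looijenga's \cite{Lo}; other families were given in \cite{BP}, \cite{ACV} and \cite{Bo2}. Pikaart extended the computation of \cite{PJ} to pointed curves. The most complete earlier statement known to us is the one recorded in \cite[Section 1]{Bo1}, which has the same restriction as \cite{PJ}: class at most $3$, or exponent prime to $6$.

Section 2 introduces the moduli spaces and some numerical invariants of $G$. Section 3 states the results and reduces them to Theorems \ref{mono} and \ref{values}. The first of these is proved in Sections 4 and 5, by arguments that involve no commutator calculus. The second is proved in Section 6.

The local description of the boundary, and the idea of testing a multitwist by mapping $\Pi$ to a free group, are taken from \cite{PJ}. The sorting of edges into bridges and cut systems goes back to \cite{AMO}.

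\subsection{Notations and conventions}
\begin{enumerate}
\item $S$ is an oriented surface of genus $g$ with $\nu\geq0$ punctures, $2g-2+\nu>0$, and $\Pi=\pi_1(S)$. Whenever $\bGMg$ is mentioned, $\nu=0$.
\item In a group $H$ we put $x^y=y^{-1}xy$, $[x,y]=x^{-1}y^{-1}xy$ and $[x,y,z]=[[x,y],z]$. The lower central series is $H=H^{(1)}\supset H^{(2)}\supset\cdots$. The $n$th powers generate the subgroup $H^n$, and $H^{(k),n}=H^{(k)}H^n$.
\item A subgroup is \emph{fully invariant} if every endomorphism maps it into itself. It is \emph{verbal} if it is generated by all values of a set of words. Verbal subgroups, such as $H^{(k),n}$, are fully invariant.
\item As in \cite{PJ}, $n_l=n/\gcd(l,n)$.
\item A \emph{system of circles} on $S$ is a set $\cE$ of disjoint, pairwise non-isotopic simple closed curves, none of which bounds a disc with at most one puncture. Its dual graph $\Gamma$ has the circles as edges and the complementary \emph{pieces} as vertices. A piece of genus $0$ has at least three boundary circles and punctures in total. Any subset of $\cE$ is again a system of circles.
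\end{enumerate}

\section{The moduli problem}

In this section we fix a fully invariant subgroup $K\subset\Pi$ of finite index. We put $G=\Pi/K$ and write $n$ for the exponent of $G$.

\subsection{The level and its invariants}

Full invariance enters the proofs through the following observation.

\begin{lemma}\label{free}
Every homomorphism $\Pi\to G$ that factors through a free group is trivial on $K$. The abelianization of $G$ is $H_1(S,\Z/n\Z)$.
\end{lemma}

\begin{proof}
A homomorphism from a free group to $G$ lifts to $\Pi$. So the given homomorphism lifts to an endomorphism of $\Pi$, and this preserves $K$. Apply this to $\gamma\mapsto x^{\phi(\gamma)}$, with $x\in G$ and $\phi\in\operatorname{Hom}(\Pi,\Z)$. We get $\phi(K)\subset n\Z$ for all $\phi$, so $\Pi^n\subset K\subset\Pi^{(2),n}$.
\end{proof}

\begin{definition}\label{invariants}
Put $u_h=[x_1,y_1]\cdots[x_h,y_h]$ for $h\geq1$. The integers $m$ for which one of the following laws holds in $G$ form a subgroup of $\Z$. We name its positive generator as indicated:
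$$\begin{array}{ll}
b:&(x[y,z])^m=x^m,\\[2pt]
c:&[x^m,y]=1,\\[2pt]
d_h:&[u_h^m,x_i]=[u_h^m,y_i]=1\quad(1\leq i\leq h).
\end{array}$$
The same definition applies to a class of groups of exponent dividing $n$.
\end{definition}

We have
\begin{equation}\label{chain}
d_1\mid d_2\mid d_3\mid\cdots\mid c\mid b\mid n.
\end{equation}
For $d_h\mid d_{h+1}$ put $x_{h+1}=y_{h+1}=1$, and for $c\mid b$ use $x^y=x[x,y]$. Note also that if $b\mid m$, then $x^m$ depends only on the image of $x$ in $G/G^{(2)}$.

\subsection{Compactifications}

The pure mapping class group of $S$ maps to $\Out(G)$. The kernel defines a connected finite \'etale Galois cover of the complex stack $\mathcal M_{g,\nu}$. Let $\bMK$ be the normalization of $\overline{\mathcal M}_{g,\nu}$ in this cover. If $n\geq3$, the cover dominates an abelian level structure of order at least $3$, by Lemma \ref{free}. This implies that $\bMK$ is a projective variety \cite[Proposition 3.2]{Bo2}.

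\begin{proposition}\label{arith}
Let $\nu=0$, let $K$ be verbal and let $n\geq3$. Then $\bGMg$ is smooth over $\Z[1/n]$ if and only if $\bMK$ is smooth.
\end{proposition}

\begin{proof}
For a finite group $G$ that maps onto $(\Z/m\Z)^{2g}$ with $m\geq3$, smoothness of $\bGMg$ over $\Z[1/\#G]$ is equivalent to smoothness of $\bGMg\otimes\C$ \cite[Proposition 2.3.6]{PJ}. Here $\Z[1/\#G]=\Z[1/n]$. As $K$ is verbal, every surjection $\Pi\to G$ kills $K$, and hence has kernel $K$. So the stabilizer of any level structure in the mapping class group is the kernel of the map to $\Out(G)$. Thus $\bGMg\otimes\C$ is a disjoint union of copies of $\bMK$.
\end{proof}

\section{Monodromy at the boundary}

\subsection{The results}

\begin{theorem}\label{nilpotent}
Let $g\geq2$, $k\geq1$, $n\geq3$ and $G=\Pi/\Pi^{(k+1),n}$. Then $\bGMg$ is smooth over $\Z[1/n]$ exactly in the following cases:
\begin{itemize}
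\item $g=2$,
\item $k\geq2$ and $n$ is odd,
\item $k\geq3$ and $4\mid n$.
\end{itemize}
\end{theorem}

To state the general results, we recall the local picture from \cite[Section 3.1]{PJ} and \cite[Section 3]{Bo2}. Let $C$ be a complex stable $\nu$-pointed curve of genus $g$. Its vanishing cycles form a system of circles $\cE$ on $S$, and every system arises in this way. Let $B$ be a polydisc carrying a universal deformation of $C$, with coordinates such that the node $e$ persists along $z_e=0$. The complement $B^*$ of these hyperplanes has fundamental group $\Z^{\cE}$. The monodromy of $\sigma=\sum m_ee$ is the product of Dehn twists $D_\sigma=\prod D_e^{m_e}$. We put
$$\Lambda=\{\sigma\in\Z^{\cE}\mid D_\sigma\text{ is trivial in }\Out(G)\}.$$
For $n\geq3$, the germ of $\bMK$ at a point over $[C]$ is the normalization of $B$ in the cover of $B^*$ belonging to $\Lambda$.

A separating circle is called a \emph{bridge}. A bridge is \emph{pointed} if both its sides contain punctures. Any other bridge has a \emph{genus}, namely the least genus of a side without punctures.

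Two non-separating circles are \emph{equivalent} if their classes in $H_1(S,\Z)$ agree up to sign. For two distinct circles of $\cE$ this means that together they bound a subsurface without punctures. The equivalence classes are called \emph{cut classes}; they may have just one element. A cycle of $\Gamma$ that contains an edge contains its whole cut class.

\begin{theorem}\label{general}
Let $K\subset\Pi$ be fully invariant of finite index, and suppose that $G=\Pi/K$ has exponent $n\geq3$.
\begin{enumerate}
\item The germ of $\bMK$ at a point over $[C]$ is the product of a smooth germ and of the hypersurface germs
$$w^{n/b}=\prod_{e\in E}s_e,$$
one for each cut class $E$. In particular, $\bMK$ is a local complete intersection.
\item $\bMK$ is smooth if and only if $g\leq1$, or $(g,\nu)=(2,0)$, or $b=n$.
\item If $\nu=0$ and $K$ is verbal, then $\bGMg$ is smooth over $\Z[1/n]$ if and only if $g=2$ or $b=n$.
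\end{enumerate}
\end{theorem}

This follows from the description of $\Lambda$, which needs no condition on $n$.

\begin{theorem}\label{mono}
Let $K\subset\Pi$ be fully invariant of finite index. An element $\sigma=\sum m_ee$ lies in $\Lambda$ if and only if
\begin{enumerate}
\item[\rm(i)] $n\mid\sum_{e\in E}m_e$ for every cut class $E$,
\item[\rm(ii)] $b\mid m_e$ for every non-separating circle $e$,
\item[\rm(iii)] $c\mid m_e$ for every pointed bridge $e$,
\item[\rm(iv)] $d_h\mid m_e$ for every bridge $e$ of genus $h$.
\end{enumerate}
\end{theorem}

So $n$, $c$ and the $d_h$ are the ramification indices over the boundary divisors of the stack $\overline{\mathcal M}_{g,\nu}$. For the nilpotent levels they are as follows.

\begin{theorem}\label{values}
The class of all groups of nilpotency class at most $k$ and exponent dividing $n$ has these invariants. If $k=1$, then $b=c=d_h=1$. If $k=2$, then $b=c=n_2$ and $d_h=1$. If $k\geq3$, then
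$$b=c=\begin{cases}n&\text{if $n$ is odd or $4\mid n$,}\\ n/2&\text{otherwise,}\end{cases}$$
$$d_h=\begin{cases}n&\text{if $n$ is odd, or if $4\mid n$ and $k\geq5$,}\\ n/2&\text{otherwise,}\end{cases}\qquad(h\geq2)$$
and $d_1=n/(\varepsilon_2\varepsilon_3)$, where
$$\varepsilon_2=\begin{cases}1&\text{if $2\nmid n$, or if $8\mid n$ and $k\geq9$,}\\ 2&\text{otherwise,}\end{cases}$$
$$\varepsilon_3=\begin{cases}1&\text{if $3\nmid n$, or if $9\mid n$ and $k\geq7$,}\\ 3&\text{otherwise.}\end{cases}$$
For $K=\Pi^{(k+1),n}$, Theorems \ref{general} and \ref{mono} hold with these values.
\end{theorem}

\begin{remark}
For $\nu=0$, and $k\leq3$ or $\gcd(n,6)=1$, we recover \cite[Theorem 3.1.3]{PJ}. The necessity of the conditions on $n$ in \cite[Theorem 3.1.1]{PJ} should be read for $g\geq3$, since a closed surface of genus $2$ has no cut pairs. For $\nu\geq1$ and $K=\Pi^{(k+1),n}$, the smooth varieties $\bMK$ are given by the list in Theorem \ref{nilpotent}, with $g\leq1$ in place of $g=2$.
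\end{remark}

If $g\geq3$ and $n\equiv2\bmod4$, no value of $k$ gives a smooth space. This exception disappears when nilpotency is dropped. Recall that $\Pi$ has a largest finite quotient of exponent $n$, by the solution of the restricted Burnside problem \cite{Ze}.

\begin{corollary}\label{burnside}
Let $G$ be the largest finite quotient of $\Pi$ of exponent $n$. Then $\bGMg$ is smooth over $\Z[1/n]$ for all $g\geq2$ and all $n\geq3$.
\end{corollary}

\subsection{From monodromy to smoothness}

Here we assume Theorems \ref{mono} and \ref{values} and deduce the other statements.

\begin{proof}[Proof of Theorem \ref{general}]
Up to a smooth factor, the germ in question is that of the affine toric variety whose monoid is $\Lambda^\vee\cap\mathbb Q_{\geq0}^{\cE}$. By Theorem \ref{mono}, this monoid is a product with one factor for each bridge and one for each cut class. The factor of a bridge is free of rank one. For a cut class $E$ the dual lattice is
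$$\tfrac1b\Z^E+\Z\cdot\tfrac1n(1,\dots,1).$$
Its elements are uniquely of the form $\frac1bv+\frac jn(1,\dots,1)$ with $v\in\Z^E$ and $0\leq j<n/b$. Such an element is non-negative exactly when $v$ is. So the monoid ring is generated by $s_e=z_e^{1/b}$ and $w=\prod_{e\in E}z_e^{1/n}$, with the single relation $w^{n/b}=\prod s_e$. This proves 1.

The hypersurface is singular exactly when $b<n$ and $\#E\geq2$. Two equivalent circles cut $S$ into two parts whose genera add up to $g-1$. One part has no punctures, and neither is an unpunctured annulus. Such a pair exists exactly when $g\geq3$, or $g=2$ and $\nu\geq1$. This proves 2, and 3 follows by Proposition \ref{arith}.
\end{proof}

Theorem \ref{nilpotent} is part 3 combined with the value of $b$ in Theorem \ref{values}.

\begin{proof}[Proof of Corollary \ref{burnside}]
A finitely generated group satisfying all laws of a finite group is finite. So the kernel of $\Pi\to G$ is the verbal subgroup given by the laws of $G$. By \eqref{chain} it suffices to prove $c=n$. Every finite two-generator group of exponent dividing $n$ is a quotient of $G$. Hence $c$th powers are central in all finite groups of exponent dividing $n$.

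If $n$ is an odd prime, the Heisenberg group gives $c=n$. Otherwise write $n=n'n''$ with $n',n''>1$, and consider the wreath product $(\Z/n'\Z)\wr(\Z/n''\Z)^2$. Let $\alpha$ be a basis element of the top group, $\delta$ the characteristic function of its origin, and $x=(\delta,\alpha)$. The top group acts faithfully, so $x^m$ can be central only if $m=n''j$. Then $x^m$ is $j$ times the characteristic function of $\langle\alpha\rangle$, and this is central only if $n'\mid j$.
\end{proof}

\section{Dehn twists and the easy inclusion}\label{easy}

We show that conditions (i)--(iv) imply $\sigma\in\Lambda$. It is enough to treat a $\sigma$ supported on one bridge or on one cut class.

\subsection{Bridges}

A bridge $e$ splits $\Pi$ as $A*_{\langle u\rangle}A'$, where $u$ is the class of $e$. The twist $D_e^m$ is represented by the automorphism that is the identity on $A'$ and conjugation by $u^{\pm m}$ on $A$. It is trivial on $G$ if $c\mid m$. If $A$ belongs to an unpunctured side of genus $h$, then $u$ is the word $u_h$ in standard generators of $A$. In that case $d_h\mid m$ suffices.

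\subsection{Cut classes}

Let $\gamma$ be a loop, based off the circles, that crosses $e_0,\dots,e_l$ transversally and in this order. Let $\epsilon_i$ be the loop that follows $\gamma$ up to the crossing with $e_i$, turns right, runs once around $e_i$ and returns. For any $\sigma$, the definition of a Dehn twist gives
\begin{equation}\label{twist}
D_\sigma(\gamma)=\epsilon_0^{m_{e_0}}\cdots\epsilon_l^{m_{e_l}}\gamma .
\end{equation}

Let $\sigma$ be supported on a cut class $E$ and satisfy (i) and (ii). Orient the circles of $E$ so that they have the same homology class, and let $\alpha\in\Pi$ represent this class. At a crossing with $e\in E$, the loop $\epsilon_i$ is homologous to $\alpha^{\pm1}$, according to the sign of the crossing. Since $b\mid m_e$, we have $\epsilon_i^{m_e}=\alpha^{\pm m_e}$ in $G$. Therefore $D_\sigma(\gamma)=\alpha^N\gamma$ in $G$, where $N$ is an intersection number times $\sum_{e\in E}m_e$. As $n\mid N$, we get $\sigma\in\Lambda$.

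\section{Completion of the proof of Theorem \ref{mono}}

Let $\sigma\in\Lambda$. We may discard circles with coefficient zero, and subtract from $\sigma$ the elements found in Section \ref{easy}. We shall use the following test. Let $f:\Pi\to F$ be a homomorphism to a free group. Then
\begin{equation}\label{test}
f(\gamma)=1\quad\Longrightarrow\quad\text{the word $f(D_\sigma\gamma)$ is a law of $G$.}
\end{equation}
Indeed, $D_\sigma\gamma$ is conjugate to $\gamma$ modulo $K$, and by Lemma \ref{free} the composite of $f$ with any homomorphism $F\to G$ kills $K$.

\subsection{Condition (i)}

By Lemma \ref{free}, $D_\sigma$ acts trivially on $H_1(S,\Z/n\Z)$. Thus
\begin{equation}\label{homology}
\sum_e m_e\langle t,e\rangle\phi(e)\equiv0\bmod n\qquad\text{for all }t\in H_1(S,\Z),\ \phi\in H^1(S,\Z).
\end{equation}
Only these congruences are used in this subsection. They do not change if we replace each cut class by one of its members, with the sum of the coefficients. So assume that no two circles are equivalent. We must show that $n\mid m_e$ for each non-separating $e$.

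It suffices to find a cycle $Z$ of $\Gamma$, and a second cycle or a path $Z'$ between two punctured pieces, such that $e$ is the only common edge of $Z$ and $Z'$. For then we take for $t$ a closed curve along $Z$. For $\phi$ we take the intersection number with a closed curve, or an arc between punctures, along $Z'$.

If $e$ is a loop of $\Gamma$, take $Z=Z'=e$. Otherwise let $v,v'$ be its ends. Let $f_1,\dots,f_l$ be the edges that separate $v$ from $v'$ in the connected graph $\Gamma\setminus e$, in the order in which one meets them from $v$. If $l=0$, Menger's theorem gives two edge-disjoint paths from $v$ to $v'$ in $\Gamma\setminus e$, and we are done.

If $l\geq1$, let $\Gamma_v$ be the component of $\Gamma\setminus\{e,f_1\}$ containing $v$. It contains a punctured piece $p$, since $e$ and $f_1$ are not equivalent. No edge of $\Gamma_v$ separates $v$ from the end $w$ of $f_1$ in $\Gamma_v$. Join $p$ and $w$ to an auxiliary vertex and apply Menger's theorem. This gives edge-disjoint paths in $\Gamma_v$ from $v$ to $p$ and from $v$ to $w$. Do the same with $v'$ and $f_l$, obtaining $p'$ and $w'$. The paths to $p$ and $p'$, together with $e$, form $Z'$. The paths to $w$ and $w'$, together with $e$ and a path from $w$ to $w'$ through $f_1,\dots,f_l$, form $Z$. This proves (i).

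\subsection{Condition (ii)}

Suppose $\sigma\in\Lambda$ violates (ii), with $\#\cE$ as small as possible. Let $e$ be a non-separating circle with $b\mid m_e$. If $e$ is alone in its cut class, then $n\mid m_e$ by (i) and we can discard it. Otherwise we can move its coefficient to an equivalent circle, by Section \ref{easy}, and then discard it. Both contradict minimality. So $b\nmid m_e$ for all non-separating $e$. By (i), \emph{every cut class has at least two elements}.

Choose a simple cycle $Z$ of $\Gamma$, with consecutive edges $e_0,\dots,e_l$. It is a union of cut classes. Hence $l\geq1$ and
\begin{equation}\label{sum}
m_{e_0}+\dots+m_{e_l}\equiv0\bmod n.
\end{equation}

\begin{lemma}\label{room}
Each component of $S\setminus(e_0\cup\dots\cup e_l)$ has positive genus or contains a puncture.
\end{lemma}

\begin{proof}
A counterexample corresponds to a component $T$ of $\Gamma\setminus\{e_0,\dots,e_l\}$ that is a tree of unpunctured pieces of genus $0$. Its vertices have valence at least $3$ in $\Gamma$. Since $Z$ uses at most two half-edges at a vertex, $T$ has an edge $f$.

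Let $Y$ consist of one or two edges of $T$. At least three half-edges of $\Gamma$ leave any subtree of $T$, so each component of $T\setminus Y$ contains a vertex of $Z$. It follows that $\Gamma\setminus Y$ is connected. Thus $f$ is non-separating and is not equivalent to any other edge of $T$.

Taking $Y=\{f\}$ also shows that $f$ lies on a cycle contained in $T\cup Z$. The cut class of $f$ is contained in this cycle. It contains no edge of $Z$, since $Z$ is a union of cut classes. So it is $\{f\}$, a contradiction.
\end{proof}

Let $t$ be a simple closed curve that runs along $Z$, crossing each $e_i$ once and no other circle. Put the base point on $t$ just before $e_0$, and define $\epsilon_i$ as in \eqref{twist} for $\gamma=t$.

\begin{lemma}\label{map}
There is a homomorphism $f$ from $\Pi$ to the free group on $x,y,z$ with
$$f(t)=1,\qquad f(\epsilon_0)=x[y,z],\qquad f(\epsilon_i)=x\quad(1\leq i\leq l).$$
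\end{lemma}

\begin{proof}
We construct a map from $S$ to a bouquet of three circles. Send $t$ to the base point, and send each $e_i$, oriented to the right of $t$, to the prescribed loop. It remains to extend the map over the complementary regions of $t\cup e_0\cup\dots\cup e_l$.

Such a region arises from a component in Lemma \ref{room} by cutting along arcs of $t$. These arcs join the boundary circles of the component in disjoint pairs. So cutting along them preserves connectedness, genus and punctures.

The new boundary circles correspond to the arcs of $t$. The arc from $e_i$ to $e_{i+1}$ gives the conjugacy class of $\epsilon_i\epsilon_{i+1}^{-1}$, where $\epsilon_{l+1}=t\epsilon_0t^{-1}$, with the same orientation convention for all $i$. All of these circles are mapped to null-homotopic loops except two, which go to conjugates of $[y,z]$ and $[y,z]^{-1}$.

The map extends over a region when its boundary values, suitably conjugated, can be completed to a solution of the defining relation of its fundamental group. If the region contains neither or both of the exceptional circles, send all handles and punctures to $1$. If it contains just one, use a handle or a puncture, provided by Lemma \ref{room}, to cancel the commutator.
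\end{proof}

By \eqref{twist} and \eqref{test}, the law $(x[y,z])^{m_{e_0}}x^{m_{e_1}+\dots+m_{e_l}}=1$ holds in $G$. By \eqref{sum} this says that $b\mid m_{e_0}$. This contradiction proves (ii).

\subsection{Conditions (iii) and (iv)}

By (i) and (ii) we may subtract the non-separating part of $\sigma$. So from now on $\Gamma$ is a tree.

Fix a circle $e$, a base point on it, and an orientation, and let $u$ be its class. Let $S'$ be one side of $e$ and $A=\pi_1(S')$. Let $D'$ be the automorphism of $A$ given by the part of $\sigma$ in the interior of $S'$.

\begin{lemma}\label{side}
Let $\xi,\eta$ be elements of a free group $F$. Assume one of the following.
\begin{enumerate}
\item[\rm(a)] $S'$ contains a puncture.
\item[\rm(b)] $S'$ has no punctures, each end vertex of $\Gamma$ in $S'$ has genus at least $h$, the group $F$ is free on $x_1,y_1,\dots,x_h,y_h$, and $\xi=u_h$.
\end{enumerate}
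Then there are $f:A\to F$ and $\gamma\in A$ with $f(u)=\xi$ and $f(\gamma)=f(D'\gamma)=\eta$.
\end{lemma}

\begin{proof}
Let $P$ be the piece of $S'$ adjacent to $e$. Call the components of $S'\setminus P$ branches. The group $A$ is a free product $A_1*\dots*A_j$, with a factor of rank two for each handle of $P$, a cyclic factor for each puncture of $P$, and the fundamental group of each branch. We can arrange that $u=v_1\cdots v_j$, where $v_i$ is the boundary element of $A_i$. The automorphism $D'$ comes from a homeomorphism that is the identity on $P$. So it preserves each $A_i$ and fixes each $v_i$. If $P$ has genus $0$, then $j\geq2$.

For a punctured factor, $v_i$ belongs to a free basis of $A_i$, so it can be mapped to any element of $F$. An unpunctured factor has a surjection to $\Z$, which kills $v_i$. This surjection is invariant under $D'$, since all the circles concerned are null-homologous in that factor. Composing it with $1\mapsto\eta$, we get a map $f$ on $A_i$ and an element $\gamma\in A_i$ with
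\begin{equation}\label{spare}
f(v_i)=1,\qquad f(\gamma)=f(D'\gamma)=\eta.
\end{equation}
Below, factors that are not mentioned are mapped to $1$.

(a) If there is an unpunctured factor, use \eqref{spare} on it, and send the boundary element of a punctured factor to $\xi$. Otherwise there are at least two factors, all punctured. Put $f(v_1)=\eta$, $f(v_2)=\eta^{-1}\xi$ and $\gamma=v_1$.

(b) If $S'=P$, then $D'$ is the identity and $P$ has genus at least $h$. Send the first $h$ pairs of standard generators to $x_i,y_i$ and the others to $1$. This map is surjective, so $\gamma$ exists. Otherwise there is a branch. It contains an end vertex, so it has genus at least $h$, and we can send its boundary element to $\xi$. There is also a second factor, and on it we use \eqref{spare}.
\end{proof}

Suppose the lemma applies to both sides of $e$, with the same $\xi$ and $\eta$. Write $\gamma_1,\gamma_2$ and $D_1',D_2'$ for the data on the two sides. The two maps agree on $u$, so they define $f:\Pi\to F$, and $f(\gamma_1^{-1}\gamma_2)=1$. With $m=\pm m_e$, a representative of $D_\sigma$ sends $\gamma_1^{-1}\gamma_2$ to
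$$(D_1'\gamma_1)^{-1}u^m(D_2'\gamma_2)u^{-m}.$$
By \eqref{test}, the law $\eta^{-1}\xi^m\eta\,\xi^{-m}=1$ holds in $G$.

If $e$ is pointed, take for $\xi,\eta$ two free generators. We get $c\mid m_e$, which is (iii). Subtract and discard all pointed bridges.

Now let $e$ be a bridge of least genus $h$ among the remaining ones. Every unpunctured end vertex of $\Gamma$ has genus at least $h$. So the lemma applies to both sides of $e$, with $\xi=u_h$ and $\eta$ any of the $x_i,y_i$. We get $d_h\mid m_e$. Subtract $m_ee$, discard $e$ and repeat. This proves (iv), and with it Theorem \ref{mono}.\qed

\section{Computations in free groups}

In this section we prove Theorem \ref{values}. For exponents $3$ and $4$ the two-generator statements below concern well-known finite Burnside groups; we need them for all powers of $3$ and $2$.

\subsection{Preliminaries}

We begin with the last sentence of the theorem. The group $\Pi$ maps onto a free group of rank $g$ if $\nu=0$, and it is free of rank $2g+\nu-1$ otherwise. This rank is at least $3$ if some cut class has two elements, at least $2h$ if there is a bridge of genus $h$, and always at least $2$. Every group of class at most $k$ and exponent dividing $n$ with that many generators is a quotient of $G=\Pi/\Pi^{(k+1),n}$. So whenever one of the laws in Definition \ref{invariants} matters, it holds in $G$ exactly when it holds in all such groups.

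A finite nilpotent group is the product of its Sylow subgroups. So we may assume that $n=q=p^a$ is a prime power. Each invariant for $k$ divides the corresponding one for $k+1$. If $k=1$ or $q=2$ the groups are abelian and all invariants are $1$.

Let $F$ be free on $x,y$ or on $x,y,z$, and put $u=[x,y]$. Let $I$ be the ideal generated by the variables in the free associative algebra $(\Z/N\Z)\langle X,Y,Z\rangle$. The Magnus expansion $x\mapsto1+X$, $y\mapsto1+Y$, $z\mapsto1+Z$ defines a homomorphism
$$\mu=\mu_{N,k}:F/F^{(k+1)}\longrightarrow1+I/I^{k+1}.$$
Brackets in the algebra are ring commutators. We put $U=[X,Y]$, the leading term of $\mu(u)-1$. We use three standard facts.
\begin{enumerate}
\item (Magnus and Witt, see \cite[Chapter II, \S\S3, 5]{Bou}.) Over $\Z$, taking the term of degree $j$ of the expansion identifies $F^{(j)}/F^{(j+1)}$ with the part $L_j$ of degree $j$ of the free Lie ring. This is a direct summand of the free associative ring. Hence, if $w\in F^{(j)}$ and $\mu_{N,j}(w)=1$, then $w\in(F^{(j)})^NF^{(j+1)}$.
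\item (Hall and Petresco, see \cite[III.9.4]{Hu}.) There are words $w_j(x,y)\in F^{(j)}$, independent of $m$, such that for all $m\geq1$
$$x^my^m=(xy)^mw_2^{\binom m2}w_3^{\binom m3}\cdots w_m^{\binom mm}.$$
Taking $m=2$ gives $w_2=[x,y]^y$.
\item For $1\leq j\leq p^a$, the $p$-adic valuation of $\binom{p^a}{j}$ is $a-v_p(j)$.
\end{enumerate}

Let $k=2$. Commutators are central, so $d_h=1$, and the laws defining $b$ and $c$ both reduce to $u^m=1$. This law holds for $m=q$ and $m=\binom q2$, so it holds for $m=q_2$. Conversely, $\mu_{q_2,2}$ kills $F^q$ and sends $u^m$ to $1+mU$. Thus $b=c=q_2$.

\subsection{Lower bounds}

\begin{lemma}\label{lower}
Let $q=p^a$.
\begin{enumerate}
\item If $[u^m,y]\in F^{(4),q}$, then $q_6\mid m$.
\item If $p=3$, then $[u^{q/3},z]\notin F^{(4),q}$.
\item If $4\mid q$, then $[x^{q/2},y]\notin F^{(4),q}$.
\item If $9\mid q$, then $[u^{q/3},y]\notin F^{(8),q}$.
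\item If $4\mid q$, then $[u^{q/2},z]\notin F^{(6),q}$.
\item If $8\mid q$, then $[u^{q/2},y]\notin F^{(10),q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta$ for the commutator in question, and let $T$ run through $I$. The binomial theorem gives the following table for $\mu=\mu_{N,k}$.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
&N&k&(1+T)^q-1&\mu(\delta)-1\\ \hline
1&q_6&3&0&m[U,Y]\\
2&q&3&\binom q3T^3&\frac q3[U,Z]\\
3&q/2&3&0&\frac q4[X^2,Y]\\
4&q/3&7&0&\binom{q/3}3[U^3,Y]\\
5&q/2&5&\frac q4T^4&\frac q4[U^2,Z]\\
6&q/4&9&\frac q8T^8&\frac q8[U^4,Y]
\end{array}$$
In each row, the product of two elements of the form $(1+T)^q-1$ is zero. So $\mu(F^{(k+1),q})\subset1+J$, where $J$ is their additive span. The brackets in the last column all have a monomial with coefficient $1$. This settles 1, 3 and 4.

In 2, the monomials $XYZ$ and $YXZ$ have equal coefficients in every element of $J$. In $\mu(\delta)$ their coefficients are $q/3$ and $-q/3$.

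In 5 and 6 we divide by the scalar in the table and work modulo $2$. Let $t_X,t_{XY},\dots\in\mathbb F_2$ be the coefficients of $T$. The coefficient in $T^j$ of a monomial $V_0\cdots V_j$ of degree $j+1$ is
$$\sum_{i=0}^{j-1}t_{V_iV_{i+1}}\prod_{l\neq i,i+1}t_{V_l}.$$
Put $\tau=t_Xt_Yt_Z$. In $T^4$ we find these coefficients:
$$\begin{array}{ll}
YXXYZ:&(t_{XY}+t_{YX})\tau+t_{XX}t_Yt_Z+t_{YZ}t_Xt_Y,\\
XXYYZ:&t_{XY}\tau+t_{XX}t_Yt_Z+t_{YY}t_Xt_Z+t_{YZ}t_Xt_Y,\\
XYYXZ:&(t_{XY}+t_{YX})\tau+t_{YY}t_Xt_Z+t_{XZ}t_Xt_Y,\\
YXYXZ:&t_{XY}\tau+t_{XZ}t_Xt_Y.
\end{array}$$
They add up to $0$. In $[U^2,Z]$ the same monomials have coefficients $1,0,1,1$. This proves 5.

In $T^8$ the monomials $XYXYXYXYY$ and $XXXYYXYYY$ both have coefficient $t_Xt_Y(t_{YX}+t_{YY})$. In $[U^4,Y]$ their coefficients are $1$ and $0$. This proves 6.
\end{proof}

\subsection{Groups of exponent $2^a$ and small class}

From now on $F$ has rank two.

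\begin{lemma}\label{two}
Let $q=4r$ be a power of $2$, and let $H$ be a group of exponent dividing $q$.
\begin{enumerate}
\item If $H^{(5)}=1$, then $t^{2r}$ is central for every $t\in H^{(2)}$.
\item If $H=\langle x,y\rangle$ and $H^{(6)}=1$, then $[u^{2r},y]=1$.
\item If $H=\langle x,y\rangle$ and $H^{(7)}=1$, then $(H^{(6)})^r=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all three parts $H^{(7)}=1$. By the case $k=2$, the group $H^{(2)}/H^{(3)}$ is killed by $2r$. Hence so are all later factors of the lower central series. In the Hall--Petresco formula with $m=q$, only the terms $w_2$ and $w_4$ therefore survive. Their exponents are $2r$ and $\pm r$ modulo $q$. Put $W=yw_4y^{-1}\in F^{(4)}$. Since a $2r$th power is its own inverse, we obtain the law
\begin{equation}\label{law}
[s,t]^{2r}=W(s,t)^r\qquad(s,t\in H).
\end{equation}
If $t\in H^{(j)}$, then $W(s,t)\in H^{(j+3)}$. For $l=3,4,5$ it follows that
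\begin{equation}\label{penult}
H^{(l+2)}=1\quad\Longrightarrow\quad(H^{(l)})^{2r}=1,
\end{equation}
because $H^{(l)}$ is then abelian and generated by the $[s,t]$ with $t\in H^{(l-1)}$.

\smallskip
\emph{Part 1.} We have $[t^{2r},s]=[t,s]^{2r}=1$ by \eqref{penult}.

\smallskip
For the other parts we use Magnus expansions modulo $2$. A square of an element of $F^{(4)}$ has expansion $1$ up to degree $7$. Applying fact 1 degree by degree, we get for $4\leq j\leq l\leq7$:
\begin{equation}\label{squares}
w\in F^{(j)},\quad\mu_{2,l}(w)=1\quad\Longrightarrow\quad w\in(F^{(j)})^2F^{(l+1)}.
\end{equation}
Also $[F^{(2)},F^{(2)}]\subset F^{(5)}$, since $F^{(2)}/F^{(3)}$ is cyclic. So $H^{(2)}$ has class at most $2$, and $(vw)^m=v^mw^m[w,v]^{\binom m2}$ holds in it.

\smallskip
\emph{Part 2.} The map $F^{(4)}\to H$, $w\mapsto w^r$, is a homomorphism. By \eqref{penult} and \eqref{squares}, its value depends only on $\mu_{2,5}(w)$. So there is a homomorphism $\theta:L_5/2L_5\to H$ such that $w^r=\theta(\ell)$ for every $w\in F^{(4)}$ with $\mu_{2,5}(w)=1+\ell$.

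By the Hall--Petresco formula with $m=4$, the leading term of $\mu(W)-1$ is $X^4+Y^4+(X+Y)^4+U^2$. Its part linear in $Y$ is $(\ad X)^3Y$. Moreover, every monomial of $\mu(W)-1$ contains $Y$. Suppose that $\mu(s)-1$ and $\mu(t)-1$ begin with terms $S_1$ and $T_2$, of degrees $1$ and $2$. Then substitution gives
$$\mu_{2,5}(W(s,t))=1+(\ad S_1)^3T_2.$$
Write $\ax=\ad X$ and $\ay=\ad Y$. Modulo $2$ we have $[X,Y^2]=\ay U$ and $\ax\ay+\ay\ax=\ad U$. Apply \eqref{law} to the pairs $(y,u)$, $(x,y^2)$ and $(yx,y^2)$:
\begin{align*}
[y,u]^{2r}&=\theta(\ay^3U),\\
[x,y^2]^{2r}&=\theta(\ax^2\ay U),\\
[yx,y^2]^{2r}&=\theta(\ax^2\ay U+\ay^3U+[U,\ay U]).
\end{align*}
Now $[yx,y^2]=[x,y^2]=u^2[u,y]$. By \eqref{penult}, the $2r$th power of this element is $[u,y]^{2r}$. So the three left-hand sides are equal, and
\begin{equation}\label{five}
[u,y]^{2r}=\theta(\ay^3U)=\theta(\ax^2\ay U)=\theta([U,\ay U]).
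\end{equation}
Since $\binom{2r}2$ is an odd multiple of $r$, we conclude that
$$[u^{2r},y]=[u,y]^{2r}[u,y,u]^{\binom{2r}2}=[u,y]^{2r}\,\theta([U,\ay U])=1.$$

\smallskip
\emph{Part 3.} The three Lie elements in \eqref{five}, together with those obtained by interchanging $X$ and $Y$, span $L_5$. Applying \eqref{five} to $H/H^{(6)}$ gives
$$(H^{(5)})^r\subset\big\langle[u,x]^{2r},[u,y]^{2r}\big\rangle H^{(6)}.$$
We show that $[u,y]^{2r}$ is central. The same then holds for $[u,x]^{2r}$ by symmetry. It follows that $(H^{(5)})^r$ is central, which gives $(H^{(6)})^r=1$.

By \eqref{penult} we have $(H^{(5)})^{2r}=1$. In $F$ write $W(x^2,y^2)=W(x,y)^{16}w'$ with $w'\in F^{(5)}$. Both $W(x^2,y^2)$ and $W(x,y)^{16}$ are killed by $\mu_{2,6}$. So $w'\in(F^{(5)})^2F^{(7)}$ by \eqref{squares}. Hence $W(x^2,y^2)^r=1$ in $H$, and \eqref{law} gives $[x^2,y^2]^{2r}=1$.

On the other hand,
$$[x^2,y^2]=(uu^y)^xuu^y=u^4\,[u,x]^2\,[u,y]^2\,[u,y,x]\,v\qquad\text{with }v\in H^{(5)}.$$
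The commutator of any two of these five factors is a fourth power, and $r\mid\binom{2r}2$. So the $2r$th power can be taken factor by factor, and we find $[u,y,x]^{2r}=1$.

Replace the generator $x$ by $yx$. This leaves $u$ unchanged, and $[u,y,yx]\equiv[u,y,y][u,y,x]$ modulo $H^{(5)}$. So $[u,y,y]^{2r}=1$ as well. Thus $[[u,y]^{2r},s]=[u,y,s]^{2r}=1$ for $s=x$ and $s=y$, as required.
\end{proof}

\subsection{Upper bounds}

The next lemma lets us pass to higher class without further commutator calculus.

\begin{lemma}\label{descent}
Let $3\leq j_0\leq k$ and $r\mid q$. Assume that $(F^{(j_0)})^r\subset F^{(j_0+1),q}$, and that $\mu_{r,k}$ kills $F^q\cap F^{(3)}$. If $\delta\in F^{(3)}\cap F^{(j_0),q}$ and $\mu_{r,k}(\delta)=1$, then $\delta\in F^{(k+1),q}$.
\end{lemma}

\begin{proof}
Taking commutators gives $(F^{(j)})^r\subset F^{(j+1),q}$ for all $j\geq j_0$. Suppose $\delta=vw$ with $v\in F^q$, $w\in F^{(j)}$ and $j_0\leq j\leq k$. Then $v\in F^{(3)}$, so $\mu_{r,k}(w)=1$. By fact 1, $w\in(F^{(j)})^rF^{(j+1)}\subset F^{(j+1),q}$. The lemma follows by induction on $j$.
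\end{proof}

For $r=1$ the two hypotheses on $\mu_{r,k}$ are empty, whatever $k$ is.

\begin{proposition}\label{upper}
\begin{enumerate}
\item If $q$ is a power of $3$, then $[u^{q/3},y]\in F^{(7),q}$. If $q=3$, this element lies in $F^{(k+1),q}$ for all $k$.
\item If $q\geq4$ is a power of $2$, then $[u^{q/2},y]\in F^{(9),q}$. If $q=4$, this element lies in $F^{(k+1),q}$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Take $r=q/3$ and $j_0=3$. By \cite[Lemma 6.3]{PJ}, the elements $[u,x]^r$ and $[u,y]^r$ lie in $F^{(4),q}$. So $(F^{(3)})^r\subset F^{(4),q}$, and Lemma \ref{descent} settles the case $q=3$. In general, $\mu_{r,6}$ kills $F^q$ by fact 3. It sends $u^r$ to the central element $1+\binom r3U^3$. So Lemma \ref{descent} applies with $k=6$.

2. Take $r=q/4$ and $j_0=6$. Lemma \ref{two} gives $[u^{2r},y]\in F^{(6),q}$ and $(F^{(6)})^r\subset F^{(7),q}$. This settles the case $q=4$.

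Let $q\geq8$ and $\mu=\mu_{r,8}$. The element $\mu(u^{2r})=1+\binom{2r}4U^4$ is central. It remains to check that $\mu$ kills $F^q\cap F^{(3)}$. If $v\equiv x^iy^j$ modulo $F^{(2)}$, then
$$\mu(v^q)=1+\tfrac r2(iX+jY)^8=1+\tfrac r2\big(iX^8+jY^8+ijV\big),$$
where $V$ is the sum of all monomials of degree $8$ that contain both letters. Now take a product of $q$th powers $v_\lambda^q$, with exponents $i_\lambda,j_\lambda$. Modulo $F^{(3)}$ it equals
$$x^{q\sum i_\lambda}\,y^{q\sum j_\lambda}\,u^l,\qquad\text{where }l\equiv\tfrac q2\textstyle\sum i_\lambda j_\lambda\bmod q.$$
If the product lies in $F^{(3)}$, then $\sum i_\lambda=\sum j_\lambda=0$ and $\sum i_\lambda j_\lambda$ is even. So $\mu$ kills it, and Lemma \ref{descent} applies with $k=8$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{values}]
Let $k\geq3$ and $q>2$. By symmetry, the law defining $d_1$ is equivalent to $[u^m,y]=1$. The law defining $d_2$ implies $[u^m,z]=1$, as one sees by putting $y_2=1$. We use \eqref{chain} and the numbered parts of Lemma \ref{lower}. By part 1, $q_6\mid d_1$.

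If $p\geq5$, all invariants are therefore equal to $q$.

If $p=3$, part 2 gives $b=c=d_h=q$ for $h\geq2$. Part 4 gives $d_1=q$ if $9\mid q$ and $k\geq7$. In the other cases $d_1=q/3$, by Proposition \ref{upper}.

If $p=2$, part 3 gives $b=c=q$. For $h\geq2$ we have $d_h=q$ if $k\geq5$, by part 5, and $d_h=q/2$ if $k\leq4$, by Lemma \ref{two}. Part 6 gives $d_1=q$ if $8\mid q$ and $k\geq9$. In the other cases $d_1=q/2$, by Proposition \ref{upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003), 3547--3618.

\bibitem{AMO} M.~Asada, M.~Matsumoto and T.~Oda, \emph{Local monodromy on the fundamental groups of algebraic curves along a degenerate stable curve}, J. Pure Appl. Algebra 103 (1995), 235--283.

\bibitem{Bo1} M.~Boggi, \emph{Relative pro-$\ell$ completions of Teichm\"uller groups}, arXiv:math/0209223.

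\bibitem{Bo2} M.~Boggi, \emph{Galois coverings of moduli spaces of curves and loci of curves with symmetry}, Geom. Dedicata 168 (2014), 113--142; arXiv:1111.2372.

\bibitem{BP} M.~Boggi and M.~Pikaart, \emph{Galois covers of moduli of curves}, Compositio Math. 120 (2000), 171--191.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 2 et 3}, Hermann, 1972.

\bibitem{Br} J.-L.~Brylinski, \emph{Propri\'et\'es de ramification \`a l'infini du groupe modulaire de Teichm\"uller}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 295--333.

\bibitem{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem{Hu} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Lo} E.~Looijenga, \emph{Smooth Deligne--Mumford compactifications by means of Prym level structures}, J. Algebraic Geom. 3 (1994), 283--293.

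\bibitem{PJ} M.~Pikaart and A.J.~de Jong, \emph{Moduli of curves with non-abelian level structure}, in: The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995, 483--509; arXiv:alg-geom/9501003.

\bibitem{Ze} E.I.~Zelmanov, \emph{Solution of the restricted Burnside problem for groups of odd exponent}, Math. USSR-Izv. 36 (1991), 41--60; \emph{A solution of the restricted Burnside problem for $2$-groups}, Math. USSR-Sb. 72 (1992), 543--565.

\end{thebibliography}

\end{document}
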